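\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Super-fragmentation of a spin-1 mixture in a magnetic field\\ beyond the single-mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ polar spin-1 atoms mixed with a ferromagnetic condensate whose exchange field cancels their linear Zeeman energy. In the single-mode approximation this cancellation is known to revive the spin singlet. We keep all spatial modes of both species, unequal Zeeman energies and a weak inter-species singlet pairing, and derive rigorously the large-$N$ distribution of the Zeeman populations for a weakly coupled gas in a periodic box. At any fixed positive temperature the polar gas is super-fragmented in a field window $\sqrt{N}$ times wider than that of the singlet. Near the center of this window, the fluctuation at equal populations exceeds the singlet value. At zero temperature the excited modes prevent the revival of the singlet. A shift of the quadratic Zeeman energy gives instead a ground state with populations $N/3$ and $\Delta n_0\simeq\sqrt{2}N/3$, the largest fluctuation these populations allow.
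\end{abstract}

\maketitle

\section{Introduction}

Two experimental advances have made the fragmentation of spinor mixtures a concrete question. Coherent spin exchange between different species has been observed in a mixture of $^{23}$Na and $^{87}$Rb \cite{Li}, and a three-fold fragmented condensate has been prepared with about one hundred sodium atoms \cite{Evrard}. It is natural to ask whether a second species can protect such a state from a magnetic field.

A polar gas confined to one spatial mode has a spin-singlet ground state \cite{Law}. Its populations are $n_1=n_0=n_{-1}=N/3$, with fluctuations $\Delta n_0=2\Delta n_{\pm1}\simeq 2N/(3\sqrt5)$ \cite{HoYip}. A state with three macroscopic occupations and fluctuations of order $N$ is called super-fragmented. A very weak field destroys the singlet. Zhang, Hou, Chen and Zhang \cite{ZHCZ} showed that it returns when the field is canceled by the exchange field of a ferromagnetic condensate. They used the single-mode approximation (SMA), treated the ferromagnet in mean field, and examined inter-species singlet pairing numerically. Exact single-mode ground states without pairing were obtained by Shi and Ge \cite{ShiGe}. For one species in the SMA, De Sarlo \emph{et al.} \cite{DeSarlo} found that thermal fluctuations greatly enlarge the range of quadratic Zeeman energies over which fragmentation survives.

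The SMA is delicate here. The gap above the singlet is $1/N$ times the interaction energy per atom, while the zero-point energy of the excited modes carries no such factor. Zero-point energies are known to select nematic order in spin-2 gases \cite{OBD} and to lock the directors of two polar species \cite{GeZhouShi}. Deleporte \cite{Deleporte} proved a general ground-state selection principle of this kind for finitely many degrees of freedom. These works do not determine the populations of a polar gas in a compensating ferromagnet.

In this paper we determine them for the continuum many-body problem, at zero and at positive temperature. The key fact is that the determinant of each Bogoliubov mode is linear in the squared $z$ component of the director. The free energy of the modes is therefore concave in this variable. Concavity rules out the singlet, but it also makes the fluctuations at equal populations larger than in the singlet.

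\section{Hamiltonian of the multimode mixture}

We place $N_1=\nu N$ ferromagnetic atoms ($s=1$) and $N$ polar atoms ($s=2$) in a periodic cubic box of unit volume, and set $\hbar=k_B=1$. With the usual spin-dependent interactions \cite{Luo}, $\hat H=\hat H_1+\hat H_2+\hat H_{12}$, where
\begin{align}
\hat H_s={}&\sum_{i\in s}\Big(-\frac{\nabla_i^2}{2M_s}-p_sf_{iz}+q_sf_{iz}^2\Big)\notag\\
&+\frac1N\sum_{i<i'\in s}v(\mathbf r_i-\mathbf r_{i'})(\alpha_s+\beta_s\mathbf f_i\cdot\mathbf f_{i'}),\\
\hat H_{12}={}&\frac1N\sum_{i\in1,\,j\in2}v(\mathbf r_i-\mathbf r_j)(\alpha+\beta\,\mathbf f_i\cdot\mathbf f_j+\gamma P_0).\notag
\end{align}
Here $\mathbf f_i$ is the spin of atom $i$ and $P_0$ projects a pair onto its singlet. The potential $v\ge0$ is smooth, with Fourier coefficients $v_k\ge0$ and $v_0=1$, so that $v_k\le1$. A periodized Gaussian is an example. We write $\epsilon_{sk}=k^2/2M_s$, and $\hat n_\sigma$ for the number of polar atoms in sublevel $\sigma$.

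A fully polarized ferromagnet acts on a polar atom through $\nu[\beta f_z+\gamma(f_z^2-f_z)/6]$. We measure the Zeeman energies from the point where this term is canceled:
\begin{align}
p_2&=\nu\Big(\beta-\frac\gamma6\Big)+\frac{\eta}{\sqrt N},\notag\\
q_2&=-\frac{\nu\gamma}{6}+\frac\kappa N,\qquad \gamma=\frac{g}{\sqrt N}.\label{window}
\end{align}
We let $N\to\infty$ with $\eta$, $\kappa$, $g$, $\nu>0$ and the other parameters converging to finite limits. The limits are assumed to satisfy $\beta_1<0<\beta_2$, $\alpha_2>0$ and
\begin{gather}
\alpha_2(\alpha_1+\beta_1-\beta^2/\beta_2)>\alpha^2,\notag\\
\min(p_1,\,p_1-q_1)>\nu\beta^2/\beta_2.\label{stable}
\end{gather}
The first line is a miscibility condition, and the second keeps the ferromagnet polarized.

The revival of Ref.~\cite{ZHCZ} is the point $\eta=\kappa=g=q_1=0$, $p_1=p_2$, with only the $k=0$ modes kept. There the second line of Eq.~(\ref{stable}) reads $0<\beta<\beta_2$, which is the MM$_+$ phase considered in that work. In the present units, the single-mode singlet is the ground state only in an interval of $p_2$ of width $O(1/N)$.

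\section{Fragmentation near the compensation field}

We state the results in the next two subsections and prove them in the three that follow.

\subsection{Number distributions at finite temperature}

The results involve a potential for $u=d_z^2$, where $\mathbf d$ is the director of the polar condensate. Put $\Delta_0=p_1-q_1$, $\Delta_{-1}=2p_1+2\nu|\beta_1|$ and $\zeta=\nu\beta^2/\Delta_0<\beta_2$. The uniform modes contribute
\begin{align}
U(u)=(1-u)\bigg[&\kappa-\frac{[\eta+\nu\beta gu/(3\Delta_0)]^2}{2(\beta_2-\zeta u)}\notag\\
&-\frac{\nu g^2}{36}\Big(\frac{2u}{\Delta_0}+\frac{1-u}{\Delta_{-1}}\Big)\bigg].\label{U}
\end{align}
For a wave vector $k\ne0$ and a real frequency $\xi$, define
\begin{align}
\Omega_k&=\epsilon_{1k}+\Delta_0+\nu|\beta_1|(1-v_k),\notag\\
\Gamma_s(\lambda)&=\xi^2/\epsilon_{sk}+\epsilon_{sk}+2\lambda v_k,\notag\\
t&=2\nu\beta^2v_k^2/\Gamma_2(\beta_2),\notag\\
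\chi^{-1}&=\Gamma_1(\nu\alpha_1+\nu\beta_1)-4\nu\alpha^2v_k^2/\Gamma_2(\alpha_2),\notag\\
A_k(\xi)&=\frac{(\Omega_k-t)^2+\xi^2}{\Omega_k^2+\xi^2},\notag\\
B_k(\xi)&=(1-2t\chi)\Big(1-\frac{t\,\Omega_k}{\Omega_k^2+\xi^2}\Big).\label{AB}
\end{align}
With $\xi_j=2\pi jT$, the excited modes contribute
\begin{equation}
W_T(u)=\frac T2\sum_{k\ne0}\sum_{j\in\mathbb Z}\ln\big[uA_k(\xi_j)+(1-u)B_k(\xi_j)\big].\label{W}
\end{equation}
At $T=0$, $T\sum_j$ is replaced by $\int d\xi/2\pi$. The total potential is
\begin{equation}
V_T(u)=U(u)+\frac T2\ln(\beta_2-\zeta u)+W_T(u).\label{V}
\end{equation}

\textbf{Result 1.} \emph{Fix $T>0$. In the Gibbs state of $\hat H$ at fixed atom numbers, every continuous function $\Phi$ satisfies}
\begin{multline}
\lim_{N\to\infty}\Big\langle\Phi\Big(\frac{\hat n_1}N,\frac{\hat n_0}N,\frac{\hat n_{-1}}N\Big)\Big\rangle\\
=\frac1Z\int_0^1\Phi\Big(\frac{1-u}2,u,\frac{1-u}2\Big)e^{-V_T(u)/T}\frac{du}{2\sqrt u},\label{law}
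\end{multline}
\emph{where $Z$ normalizes the measure. The mean number of polar atoms with $k\neq0$ stays bounded.}

The singlet corresponds to a constant $V_T$. For $\beta=g=\eta=0$, Eq.~(\ref{law}) reduces to the thermal distribution of Ref.~\cite{DeSarlo}.

The one-body density matrix is diagonal in momentum and in $\sigma$ by symmetry. Its three largest eigenvalues are thus asymptotic to $N\bar u$ and, twice, $N(1-\bar u)/2$, where $\bar u$ is the mean of $u$. Since $V_T$ is bounded, the distribution has positive variance, and $\Delta n_0\simeq2\Delta n_{\pm1}$ is of order $N$. The gas is therefore super-fragmented for \emph{all} finite $\eta$, $\kappa$ and $g$.

The field window has width $N^{-1/2}$ instead of $N^{-1}$, so it tolerates a Poissonian uncertainty in the number $N_1$ of doped atoms. The variance in Eq.~(\ref{law}) vanishes if $|\eta|$ or $|\kappa|$ alone is sent to infinity, so Eq.~(\ref{window}) gives the scales of the crossover.

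As $\kappa$ increases, $\bar u$ rises strictly from $0$ to $1$, because $d\bar u/d\kappa=\mathrm{Var}(u)/T$. Exactly one value of $\kappa$ gives equal populations. If $\beta\ne0$ and $\eta,g$ are small enough, then at this value
\begin{equation}
\frac{2}{3\sqrt5}<\lim_{N\to\infty}\frac{\Delta n_0}{N}<\frac{\sqrt2}{3}.\label{beat}
\end{equation}

To see this, note that $W_T$ is concave, the logarithm in Eq.~(\ref{V}) has a strictly negative second derivative, and $U''=O(\eta^2+g^2)$. Hence $V_T''<0$. For $g=0$ the condition $\eta^2<T\zeta/2$ is sufficient. The function $\psi=e^{-V_T/T}/Z-1$ is then strictly convex. It is orthogonal to $1$ and $u$ in the singlet measure $du/2\sqrt u$, whose mean is also $1/3$. So it changes sign exactly twice, at $u_1<u_2$, with signs $+,-,+$. Integrating $(u-u_1)(u-u_2)\psi\ge0$ shows that $\langle u^2\rangle$ exceeds its singlet value. The upper bound follows from $u^2<u$.

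\subsection{Retrieving super-fragmentation in the ground state}

\textbf{Result 2.} \emph{(a) In any sequence of ground states, the distribution of $\hat n_0/N$ concentrates on the minimizers of $V_0=U+W_0$.}

\emph{(b) Suppose that $\beta\ne0$ and that infinitely many $v_k$ are nonzero. For $\eta,g$ in a neighborhood of zero, $V_0$ is strictly concave. Then $\hat n_0/N\to0$ for $\kappa<\kappa_c$ and $\hat n_0/N\to1$ for $\kappa>\kappa_c$, where}
\begin{equation}
\kappa_c=W_0(1)-W_0(0)+\frac{\eta^2}{2\beta_2}+\frac{\nu g^2}{36\Delta_{-1}}.\label{kc}
\end{equation}

\emph{(c) Under the conditions of (b) with $\eta=0$, consider the sector of total magnetization $m=N_1$. There are values $\kappa_N\to\kappa_c$ at which this sector has a ground state with $\langle\hat n_0\rangle=N/3$. In such a state}
\begin{equation}
\frac{\langle\hat n_{\pm1}\rangle}N\to\frac13,\quad
\frac{\Delta n_0}{N}\to\frac{\sqrt2}{3},\quad
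\frac{\Delta n_{\pm1}}N\to\frac{\sqrt2}{6}.\label{max}
\end{equation}

In case (b) the limiting distribution is supported on $\{0,1\}$, whereas that of the singlet is continuous. The singlet revival is therefore special to the SMA or to finite samples, and no choice of $\kappa$ restores it as $N\to\infty$.

The state in (c) keeps the signatures of Ref.~\cite{ZHCZ}, namely equal populations and $\Delta n_0\simeq2\Delta n_{\pm1}$. Its variance is $5/2$ times that of the singlet. This is optimal, since a variable in $[0,N]$ with mean $N/3$ has variance at most $2N^2/9$. In a sector of fixed $m$, a common shift of $p_1$ and $p_2$ adds only a constant to $\hat H$. Part (c) thus depends on the linear Zeeman energies only through $p_1-p_2$.

\subsection{Stability of the ferromagnetic background}

We first bound the energy from below, using positivity of $v_k$ as in the scalar gas \cite{Bog}. Below, $c$ and $C$ are positive constants independent of $N$.

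Let $\phi_0=1$, and let $\phi_{\pm k}$ be the normalized cosine and sine modes, so that $v(\mathbf r-\mathbf r')=\sum_kv_k\phi_k(\mathbf r)\phi_k(\mathbf r')$. Define $\rho_{sk}=\sum_{i\in s}\phi_k(\mathbf r_i)$, $\mathbf F_{sk}=\sum_{i\in s}\phi_k(\mathbf r_i)\mathbf f_i$ and $\mathbf G_k=\mathbf F_{1k}-N_1\delta_{k0}\mathbf e_z$. Up to a constant independent of $\kappa$, $\hat H$ equals
\begin{align}
\hat K={}&\hat H_{\rm kin}+\sum_{i\in1}\big[p_1(1-f_{iz})-q_1(1-f_{iz}^2)\big]\notag\\
&+\sum_{k\ne0}\frac{v_k}{2N}\big[(\alpha_1+\beta_1)\rho_{1k}^2+2\alpha\rho_{1k}\rho_{2k}+\alpha_2\rho_{2k}^2\big]\notag\\
&+\sum_k\frac{v_k}{2N}\big[\beta_2\mathbf F_{2k}^2+2\beta\,\mathbf G_k\cdot\mathbf F_{2k}\big]\notag\\
&+\hat H_f+\hat H_\gamma-\frac{\eta F^z_{20}}{\sqrt N}+\kappa\Big(1-\frac{\hat n_0}N\Big),\label{K}
\end{align}
where
\begin{align*}
\hat H_f&=\frac{|\beta_1|}N\sum_{i<i'\in1}v(\mathbf r_i-\mathbf r_{i'})(1-\mathbf f_i\cdot\mathbf f_{i'}),\\
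\hat H_\gamma&=\frac g{N^{3/2}}\sum_{i\in1,\,j\in2}\Big[v(\mathbf r_i-\mathbf r_j)P_0-\frac{f_{jz}^2-f_{jz}}6\Big].
\end{align*}
Let $\mathcal N_1$ count the ferromagnetic atoms outside $\phi_0|1\rangle$, and let $\mathcal N_2$ count the polar atoms outside $\phi_0$. Let $\mathcal E$ be $\hat H_{\rm kin}$ plus the number of ferromagnetic atoms with $\sigma\ne1$. Then $\mathcal N_1+\mathcal N_2\le C\mathcal E$.

Choose $\beta_2'<\beta_2$ so that Eq.~(\ref{stable}) still holds with $\beta_2'$, and put $\delta=\beta^2/\beta_2'$. Completing the square,
\[
\beta_2\mathbf F_{2k}^2+2\beta\,\mathbf G_k\cdot\mathbf F_{2k}\ge(\beta_2-\beta_2')\mathbf F_{2k}^2-\delta\,\mathbf G_k^2 .
\]
Since $v\ge0$ and $\mathbf f_i\cdot\mathbf f_{i'}\le1$, we have $\hat H_f\ge0$ and
\[
\sum_kv_k\mathbf G_k^2\le\sum_{k\ne0}v_k\rho_{1k}^2+2N_1(N_1-F_{10}^z)+N_1v(0).
\]
Up to a bounded constant, the term $-\delta\,\mathbf G_k^2$ therefore at worst lowers $\alpha_1+\beta_1$ by $\delta$ and $p_1$ by $\nu\delta$. By Eq.~(\ref{stable}), the density form stays nonnegative, and the levels $\sigma=0,-1$ keep a positive gap.

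Each summand of $\hat H_\gamma$ is bounded, and it vanishes when sandwiched between the projector $\pi_i$ onto $\phi_0|1\rangle$. By the Cauchy--Schwarz inequality it lies between $\pm C[\varepsilon+(1-\pi_i)/\varepsilon]$ for $0<\varepsilon\le1$. Taking $\varepsilon=L/\sqrt N$ gives $\pm\hat H_\gamma\le C(L+\mathcal N_1/L)$, which is absorbed for a large fixed $L$. The $\eta$ term is absorbed by a small part of $\mathbf F_{20}^2/N$, and the $\kappa$ term is bounded.

Finally, let $\mathbf J$ be the spin of the polar atoms in $\phi_0$. The other polar atoms have squared spin at most $2N\mathcal N_2$, so $\mathbf J^2\le2\mathbf F_{20}^2+4N\mathcal N_2$. Altogether,
\begin{equation}
\hat K\ge c\,(\mathbf J^2/N+\mathcal E)-C.\label{coercive}
\end{equation}

\subsection{The polar condensate as a rotor}

We combine the rotor picture of a polar condensate \cite{Rotor} with the Fock space of excitations \cite{Bog}. Let $a_{k\sigma}$ annihilate a ferromagnetic atom, and let the Cartesian vector $\mathbf b_k$ annihilate a polar atom. Let $\mathcal F$ be the Fock space of all modes except $a_{01}$ and $\mathbf b_0$.

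The states of $n=\ell+2r$ atoms in the modes $\mathbf b_0$ are $(\mathbf b_0^\dagger\cdot\mathbf b_0^\dagger)^rY(\mathbf b_0^\dagger)|0\rangle$, with $Y$ a homogeneous harmonic polynomial of degree $\ell$. Their squared norm is $(2r)!!\,(2r+2\ell+1)!!$ times the mean of $|Y|^2$ on the unit sphere. After normalization we identify such a state with the function $Y(\mathbf d)$. Then $\mathbf J$ is the orbital angular momentum on the sphere. Differentiating the polynomial gives
\begin{equation}
\mathbf b_0=\mathbf d^\uparrow\sqrt{n-\ell}+\mathbf d^\downarrow\sqrt{n+\ell+1},\label{b0}
\end{equation}
where $\mathbf d^\uparrow$ and $\mathbf d^\downarrow$ are the parts of $\mathbf d$ that raise and lower $\ell$.

The physical space is now the subspace of $L^2(S^2)\otimes\mathcal F$ on which $\mathcal N_1\le N_1$ and $N-\mathcal N_2-\ell$ is even and nonnegative. We call its projector $\mathcal P$, and extend functions of $\hat K$ by zero outside it. The min--max principle and Eq.~(\ref{coercive}) give, for every $T>0$,
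\begin{equation}
\mathrm{Tr}\,e^{-\hat K/T}\le C_TN.\label{Zbound}
\end{equation}

\emph{Linearization.} Fix $R$, and consider states with $\ell\le R\sqrt N$ and at most $R$ excitations. On them, for large $N$, $\mathcal P$ imposes only the parity condition. Moreover $\mathbf b_0/\sqrt N\to\mathbf d$ and $a_{01}/\sqrt N\to\sqrt\nu$ in operator norm. Write
\begin{align*}
a_{k\sigma}&=(x_{k\sigma}+iy_{k\sigma})/\sqrt2,\\
X_k&=\mathbf d\cdot(\mathbf b_k+\mathbf b_k^\dagger)/\sqrt2,\\
\mathbf Z_k&=-i\,\mathbf d\times(\mathbf b_k-\mathbf b_k^\dagger)/\sqrt2.
\end{align*}
The parts of the densities that contain only excited modes are bounded by $CR$. Hence, uniformly in $k\ne0$,
\begin{gather*}
\frac{\rho_{1k}}{\sqrt N}\to\sqrt{2\nu}\,x_{k1},\qquad
\frac{\mathbf G_k}{\sqrt N}\to\sqrt\nu\,(x_{k0},y_{k0},\sqrt2x_{k1}),\\
\frac{\rho_{2k}}{\sqrt N}\to\sqrt2X_k,\qquad
\frac{\mathbf F_{2k}}{\sqrt N}\to\sqrt2\,\mathbf Z_k.
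\end{gather*}
For $k=0$, $\mathbf G_0/\sqrt N\to\sqrt\nu(x_{00},y_{00},0)$ and $(\mathbf F_{20}-\mathbf J)/\sqrt N\to0$. Also $\hat n_0/N\to u$ and $\hat n_{\pm1}/N\to(1-u)/2$.

The pair operator in $\hat H_f$ annihilates two atoms with $\sigma=1$. Only the direct and exchange terms between one excitation and the condensate survive:
\[
\hat H_f\to\nu|\beta_1|\sum_k\big[(1-v_k)a_{k0}^\dagger a_{k0}+2a_{k,-1}^\dagger a_{k,-1}\big].
\]
In $\hat H_\gamma$ the term $a_{01}^\dagger a_{01}$ is absent. The terms with two excited ferromagnetic operators, or with one at $k\ne0$, are $O(N^{-1/2})$. The remaining terms follow from
\[
\langle\sigma,\mathbf d|P_0|1,\mathbf d\rangle=\tfrac13(\mathbf e_\sigma\cdot\mathbf d)^*(\mathbf e_1\cdot\mathbf d),
\]
with $\mathbf e_0=\mathbf e_z$ and $\mathbf e_{\pm1}=\mp(\mathbf e_x\pm i\mathbf e_y)/\sqrt2$.

Since $\sum_kv_k<\infty$, on these states $\hat K$ differs by $o(1)$ in norm from $h(\mathbf d,\mathbf J/\sqrt N)$, where $h=\sum_kh_k$. With $d_+=d_x+id_y$ and $\Lambda_+=\Lambda_x+i\Lambda_y$,
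\begin{align}
h_0(\mathbf d,\boldsymbol\Lambda)={}&\tfrac12\beta_2\boldsymbol\Lambda^2-\eta\Lambda_z+\kappa(1-u)\notag\\
&+\Delta_0a_{00}^\dagger a_{00}+\Delta_{-1}a_{0,-1}^\dagger a_{0,-1}\notag\\
&+\Big[\sqrt{\nu/2}\,\big(\beta\Lambda_+-\tfrac13gd_zd_+\big)a_{00}^\dagger\notag\\
&\quad-\tfrac16g\sqrt\nu\,d_+^2a_{0,-1}^\dagger+\mathrm{H.c.}\Big],\label{h0}
\end{align}
and for $k\ne0$
\begin{align}
h_k={}&\epsilon_{1k}a_{k1}^\dagger a_{k1}+\Omega_ka_{k0}^\dagger a_{k0}+\epsilon_{2k}\mathbf b_k^\dagger\cdot\mathbf b_k\notag\\
&+(\epsilon_{1k}+\Delta_{-1})a_{k,-1}^\dagger a_{k,-1}\notag\\
&+v_k\big[\nu(\alpha_1+\beta_1)x_{k1}^2+2\sqrt\nu\,\alpha x_{k1}X_k+\alpha_2X_k^2\notag\\
&\quad+\beta_2\mathbf Z_k^2+\sqrt{2\nu}\,\beta\,(x_{k0},y_{k0},\sqrt2x_{k1})\cdot\mathbf Z_k\big].\label{hk}
\end{align}
The operator $h(\mathbf d,\mathbf J/\sqrt N)$ respects the parity condition.

We now regard $h$ as a family of operators on $\mathcal F$, labeled by the rotor phase space $\mathcal X=\{|\mathbf d|=1,\ \mathbf d\cdot\boldsymbol\Lambda=0\}$. The same completion of squares gives $h\ge c(\boldsymbol\Lambda^2+\mathcal E)-C$. As $\sum_kk^2v_k<\infty$, we have $\|h\psi\|\le C\|(\mathcal E+1)\psi\|$ and $\pm i[h,\mathcal E]\le C(\mathcal E+1)$, locally uniformly on $\mathcal X$. By Nelson's commutator theorem \cite{RS}, $h$ is essentially self-adjoint on the span of the number states. Its resolvent is compact and depends continuously on $(\mathbf d,\boldsymbol\Lambda)$.

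\emph{Classical limit of the rotor.} We use standard semiclassical quantization on the sphere \cite{Zworski}, with small parameter $N^{-1/2}$. To each smooth $f$ of compact support in $\mathcal X$ it assigns an operator $\mathrm{Op}(f)$, whose range can be taken in $\ell\le R_f\sqrt N$. It has three properties.

(i) Up to errors $o(1)$ in norm, $\mathrm{Op}$ respects products and adjoints. The operators $\mathbf d$ and $\mathbf J/\sqrt N$ multiply the symbol by $\mathbf d$ and $\boldsymbol\Lambda$, and a smooth cutoff in $\mathbf J^2/N$ has the same cutoff in $\boldsymbol\Lambda^2$ as its symbol.

(ii) $\limsup_N\|\mathrm{Op}(f)\|\le\sup|f|$.

(iii) $N^{-1}\mathrm{Tr}\,\mathrm{Op}(f)\to(2\pi)^{-2}\int f\,d^2d\,d^2\Lambda$. The limit is zero if the antipodal map $(-1)^\ell$ is inserted, because the kernel of $\mathrm{Op}(f)$ is negligible off the diagonal.

For a finite sum $S=\sum_af_a|e_a\rangle$ with $|e_a\rangle\in\mathcal F$, put $\mathrm{Op}(S)=\sum_a\mathrm{Op}(f_a)\otimes|e_a\rangle$. By (i) and (ii), its norm is asymptotically at most $\sup\|S\|$. We can therefore extend $\mathrm{Op}$, up to $o(1)$, to continuous $\mathcal F$-valued symbols of compact support.

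If the $|e_a\rangle$ are number states, linearization and (i) give
\[
(\hat K\pm i)\,\mathcal P\,\mathrm{Op}(S)=\mathcal P\,\mathrm{Op}\big((h\pm i)S\big)+o(1).
\]
The symbols $(h\pm i)S$ are dense, by essential self-adjointness and a partition of unity. So the analogous relation holds for $(\hat K\pm i)^{-1}$ and all continuous $S$. By the Stone--Weierstrass theorem it extends to every continuous function $\varphi$ of compact support. Including the populations,
\begin{equation}
\Phi(\hat n/N)\,\varphi(\hat K)\,\mathcal P\,\mathrm{Op}(S)=\mathcal P\,\mathrm{Op}\big(\Phi\,\varphi(h)S\big)+o(1),\label{key}
\end{equation}
where on the right $\Phi$ is evaluated as in Eq.~(\ref{law}).

Let $0\le Q_R\le1$ be the product of the projector onto $\mathcal E\le R$ and a smooth cutoff equal to one for $\mathbf J^2/N\le R$. Equation (\ref{coercive}) gives
\begin{equation}
\|\varphi(\hat K)(1-Q_R)\|\le CR^{-1/2}.\label{tight}
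\end{equation}
Only finitely many number states have $\mathcal E\le R$, so Eq.~(\ref{key}) determines $\Phi\,\varphi(\hat K)Q_R$ up to $o(1)$. Letting first $N\to\infty$ and then $R\to\infty$, we obtain two conclusions.

First, if $\Phi\,\varphi(h)$ vanishes identically on $\mathcal X$, then
\begin{equation}
\|\Phi(\hat n/N)\,\varphi(\hat K)\|\to0.\label{norm}
\end{equation}
Second, $Q_R$ and $\varphi(\hat K)$ have rank $O(N)$, the latter by Eq.~(\ref{Zbound}). Norm errors thus give trace errors that are small compared with $N$. The parity projector contributes a factor $1/2$ by (iii), and
\begin{equation}
\frac1N\mathrm{Tr}\big[\Phi\,\varphi(\hat K)\big]\to\frac1{8\pi^2}\int_{\mathcal X}\Phi\;\mathrm{tr}_{\mathcal F}\,\varphi(h).\label{trace}
\end{equation}
This remains true for $\varphi(E)=e^{-E/T}$. Indeed, by Eq.~(\ref{Zbound}) at temperature $2T$, the levels above $E$ contribute at most $CNe^{-E/2T}$. The same bound shows that $\langle\hat K\rangle$ is bounded in the Gibbs state, and so is $\langle\mathcal N_2\rangle$.

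\subsection{The director potential}

It remains to evaluate the right side of Eq.~(\ref{trace}), which factorizes over $k$.

\emph{Uniform modes.} By axial symmetry take $\mathbf d=(\sin\theta,0,\cos\theta)$ and $\boldsymbol\Lambda=(\Lambda_1\cos\theta,\Lambda_2,-\Lambda_1\sin\theta)$. Displacing the two oscillators in Eq.~(\ref{h0}) leaves their frequencies unchanged and gives the energy
\begin{align}
e_0={}&\tfrac12(\beta_2-\zeta u)\Lambda_1^2+\tfrac12(\beta_2-\zeta)\Lambda_2^2\notag\\
&+\Lambda_1\sin\theta\Big(\eta+\frac{\nu\beta gu}{3\Delta_0}\Big)+\kappa(1-u)\notag\\
&-\frac{\nu g^2u(1-u)}{18\Delta_0}-\frac{\nu g^2(1-u)^2}{36\Delta_{-1}}.\label{e0}
\end{align}
Its minimum over $\boldsymbol\Lambda$ is $U(u)$. The Gaussian integral over $\boldsymbol\Lambda$ is proportional to $(\beta_2-\zeta u)^{-1/2}e^{-U/T}$.

\emph{Excited modes.} Consider a positive quadratic Hamiltonian with matrix $\mathsf M$, and let $\mathsf J$ be the symplectic matrix. The normal frequencies obey
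\[
\prod_a(\omega_a^2+\xi^2)=\det(\mathsf M+\xi\mathsf J).
\]
By the product formula for $\sinh$, differences of free energies are differences of $\frac T2\sum_j\ln\det(\mathsf M+\xi_j\mathsf J)$. At $T=0$ the sum becomes an integral. The ordering constants in Eq.~(\ref{hk}) do not depend on $\mathbf d$, and the mode $a_{k,-1}$ decouples.

We evaluate the determinant by successive elimination. Removing the variables conjugate to $x_{k1}$, $X_k$ and $\mathbf Z_k$ leaves the diagonal entries $\Gamma_1(\nu\alpha_1+\nu\beta_1)$, $\Gamma_2(\alpha_2)$ and $\Gamma_2(\beta_2)$. Removing $X_k$ turns the first of these into $\chi^{-1}$. We then remove $x_{k1}$, $x_{k0}$ and $y_{k0}$. None of the factors produced so far depends on $\mathbf d$. What remains acts on $\mathbf Z_k$. It is the restriction to the plane $\mathbf d^\perp$ of $\Gamma_2(\beta_2)\mathsf D$, where
\[
\mathsf D=\left[1-t\begin{pmatrix}\Omega_k&\xi\\-\xi&\Omega_k\end{pmatrix}^{-1}\right]\oplus(1-2t\chi).
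\]
The determinant of a $3\times3$ matrix restricted to $\mathbf d^\perp$ is its cofactor in the direction $\mathbf d$. Here it equals
\begin{equation}
\mathbf d\cdot\mathrm{adj}(\mathsf D)\,\mathbf d=uA_k(\xi)+(1-u)B_k(\xi).
\end{equation}

From $t\le\nu\beta^2v_k/\beta_2$ and Eq.~(\ref{stable}),
\[
\frac t{\Omega_k}\le\frac\zeta{\beta_2}<1,\qquad
2t\chi\le\frac{\beta^2/\beta_2}{\alpha_1+\beta_1-\alpha^2/\alpha_2}<1.
\]
Thus $A_k$ and $B_k$ lie in a fixed interval $[c,1]$. They differ from one by at most $Cv_k^2\epsilon_{2k}/(\xi^2+\epsilon_{2k}^2)$, so Eq.~(\ref{W}) converges uniformly together with its derivatives. The uniform measure on the sphere becomes $du/2\sqrt u$, and Eq.~(\ref{trace}) now gives Result~1.

\emph{Ground state.} The lowest eigenvalue of $h$ is $e_0+W_0(u)$ plus a constant. Let $e_*$ be its minimum on $\mathcal X$. Equation (\ref{norm}) excludes eigenvalues of $\hat K$ below $e_*-\varepsilon$ for large $N$, and Eq.~(\ref{trace}) provides eigenvalues below $e_*+\varepsilon$. The ground energy therefore tends to $e_*$.

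If $\Phi$ vanishes near the minimizers of $V_0$, then $\Phi\,\varphi(h)=0$ for $\varphi$ supported close to $e_*$. By Eq.~(\ref{norm}), all eigenstates whose energy tends to $e_*$ concentrate on these minimizers. This proves Result~2(a).

Each term of $W_0$ is concave. For large $\xi$,
\[
A_k-B_k\simeq t\,(2\epsilon_{1k}-\Omega_k)/\xi^2,
\]
which is nonzero for every large $k$ with $\beta v_k\ne0$. Hence $W_0''\le-c$ on $[0,1]$. Since $U''=O(\eta^2+g^2)$, $V_0$ is strictly concave for small $\eta,g$. Comparing $V_0(0)$ with $V_0(1)$ gives Eq.~(\ref{kc}) and proves (b).

For (c), we first show that the lowest energy in the sector $m=N_1$ also tends to $e_*$. We have $m=N_1+J_z+\mathcal M$, with $\mathcal M$ an integer-valued operator on $\mathcal F$. In polar coordinates $(\theta,\vartheta)$, take
\[
\Psi=f(\theta)\,e^{-i\vartheta\mathcal M}|e\rangle .
\]
Here $f$ is a narrow smooth bump at some $\theta_0\in(0,\pi/2)$, and $|e\rangle$ is a finite combination of number states. This vector has $m=N_1$ and is independent of $N$. Truncate it to $\ell\le\sqrt N$ and apply $\mathcal P$. The supports of $\Psi$ and of its antipodal image are disjoint. So, by linearization and axial symmetry, the energy tends to the average of $\langle e|h(\mathbf d,0)|e\rangle$ over the bump at $\vartheta=0$.

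For $\eta=0$, the minimum of Eq.~(\ref{e0}) at $u=0$ and at $u=1$ lies at $\boldsymbol\Lambda=0$. Moving $\theta_0$ toward the lower of these two wells and optimizing $|e\rangle$, we approach $e_*$. The concentration statements thus apply to the ground states of the sector.

The ground energy $E(\kappa)$ of the sector is concave. Its one-sided derivatives are the extreme values of $1-\langle\hat n_0\rangle/N$ over the ground states. They tend to $1$ for $\kappa<\kappa_c$ and to $0$ for $\kappa>\kappa_c$. Hence $E(\kappa)-2\kappa/3$ has a maximum at some $\kappa_N\to\kappa_c$. At this point there are ground states with $\langle\hat n_0\rangle\le N/3$ and with $\langle\hat n_0\rangle\ge N/3$, so by continuity there is one with equality.

In such a state $\hat n_0/N$ concentrates on $\{0,1\}$, necessarily with weights $2/3$ and $1/3$. Its variance tends to $2/9$. Finally, Eq.~(\ref{coercive}) gives $\langle(\hat n_1-\hat n_{-1})^2\rangle=O(N)$, and Eq.~(\ref{max}) follows.

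\subsection{The inter-species pairing term}

Equation (\ref{window}) shows the two ways in which pairing acts. It shifts the compensation field by $-\nu\gamma/6$, and it adds $\nu\gamma/6$ to the quadratic Zeeman energy. With $q_2=0$ the second effect gives $\kappa=N\nu\gamma/6$. A coupling $\gamma$ of order $1/N$ then already raises $n_0$ if it is positive and lowers it if it is negative. This agrees with the trend found numerically in Ref.~\cite{ZHCZ}. When $q_2$ cancels this term, super-fragmentation at $T>0$ survives for $\gamma$ of order $N^{-1/2}$. The remaining effect is the $g$ dependence of Eq.~(\ref{U}).

\section{Conclusion}

We have derived the Zeeman populations of a polar gas in a compensating ferromagnetic condensate, without the single-mode approximation and without assuming a rigid ferromagnet. At fixed positive temperature, super-fragmentation survives in a field window of width $N^{-1/2}$, and near its center the fluctuation at equal populations is strictly larger than in the singlet. At zero temperature the singlet does not survive the excited modes. A tuned quadratic Zeeman energy retrieves a ground state with the largest fluctuation compatible with equal populations.

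The results are limits for a homogeneous gas with smooth interactions of strength $1/N$ and with $\gamma=O(N^{-1/2})$. We have not obtained rates of convergence, and the thermal result assumes that the magnetization is free to equilibrate. Inhomogeneous traps and pairing of fixed strength remain to be treated.

\end{document}
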